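\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\h}{{\bf h}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\q}{{\bf q}}
\newcommand{\vv}{{\bf v}}
\newcommand{\sig}{\bm{\sigma}}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\title{Uniform and modulated order at the ferromagnetic quantum phase
transition of itinerant electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a clean metal the magnetization couples to soft particle-hole
excitations, and the vertices of the Landau-Ginzburg-Wilson theory diverge.
The ferromagnetic quantum critical point then gives way either to a
first-order transition or to modulated order. So far the two scenarios have
been compared by means of trial states and linear stability analyses. We
first sum the divergent vertices, at second order in the electron-electron
interaction, for an arbitrary static magnetization texture. The result is an
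integral of a single spin rotation angle over straight trajectories. We then
bound this functional over all textures and obtain a sharp criterion. For an
isotropic Fermi surface in $d=2$ or $3$, a modulated phase occurs somewhere in
the phase diagram if and only if the gradient and quartic Landau coefficients
obey $c<uv_F^2/16d$. Otherwise no texture has a lower free energy than the best
uniform state, at any temperature. Finally we show that in two dimensions the
zero-temperature transition is never a continuous soft-mode instability, not
even towards a spiral.
\end{abstract}

\tableofcontents

\section{Soft modes and itinerant ferromagnetism}

\subsection{Introduction}

Ferromagnetism is the most familiar kind of order in a metal. In many
compounds it can be switched off at zero temperature by pressure or by
chemical substitution, and one might expect this quantum phase transition to
be the simplest of its kind. However, a Fermi liquid has gapless particle-hole
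excitations besides the order parameter fluctuations. Integrating them out
gives a Landau-Ginzburg-Wilson (LGW) functional whose Gaussian vertex is
non-analytic and whose higher vertices diverge at long wavelengths.

Vojta's review \cite{Vojta00} explains that, for the generic sign of the
singularity, this excludes a continuous ferromagnetic transition. Two
scenarios remain, a first-order transition to uniform order and a continuous
transition to modulated order. The review leaves two problems open. The
functional is ill-defined as a power series, and the conditions under which
each scenario occurs are not known.

We address both problems. In Sec.~\ref{sec:LGW} we sum the series at second
order in the interaction, which is the order at which the generic sign was
established. In Sec.~\ref{sec:prop} we derive two sum rules and an inequality
for the resulting functional. In Sec.~\ref{sec:scen} we use them to determine
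the phase diagram. For an isotropic Fermi surface and local terms
$t\h^2+c|\nabla\h|^2+u\h^4$ in the exchange field $\h$, the deciding
combination is
\begin{equation}
\Delta=16\,d\,c/v_F^2-u .
\label{eq:Diso}
\end{equation}
If $\Delta\ge0$, no texture improves on the best uniform state, and the
first-order scenario is realized. If $\Delta<0$, a Lifshitz point lies above
the tricritical temperature, and a modulated phase appears. The criterion
extends to any convex, inversion symmetric Fermi surface.
Sec.~\ref{sec:sum} contains a summary and lists what remains open.

The two parts of the paper have a different status. Sec.~\ref{sec:LGW} is an
asymptotic calculation in many-body perturbation theory. The bounds in
Secs.~\ref{sec:prop} and \ref{sec:scen} are exact properties of the functional
obtained there.

\subsection{From first-order transitions to spirals}

Hertz \cite{Hertz76} predicted a continuous transition with mean-field
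exponents. Vojta, Belitz, Narayanan, and Kirkpatrick \cite{VBNK97,BKV97} found
the singularities which invalidate this picture. Belitz, Kirkpatrick, and Vojta
\cite{BKV99} then showed that they turn the uniform transition first order
below a tricritical temperature. For the experiments see Ref.~\cite{Brando16},
and for a recent account of the theory see Ref.~\cite{KB26}.

Later work on the competition with modulated order took two routes. The first
starts from the momentum dependence of the susceptibility \cite{CM03,CPR04}.
Maslov and Chubukov \cite{MC09} compared its divergence with the first-order
point, and found that the latter comes first for a long-ranged exchange.
Efremov, Betouras, and Chubukov \cite{EBC08} tested the stability of the
ordered state. These authors include paramagnon fluctuations, which we do not,
but they consider only infinitesimal modulations. The second route, due to
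Conduit, Green, and Simons \cite{CGS09} and developed in
Refs.~\cite{KKG12,PKG13}, uses helices of finite amplitude as trial states in
second-order perturbation theory. It leads to a spiral phase below the
tricritical point. Neither route can exclude that some other texture is lower
in energy.

We work with Green functions in space and time, as did Miserev, Loss, and
Klinovaja for uniform spin splittings \cite{MLK22,MKL23}. That the
singularities come from one-dimensional backscattering processes is well known
\cite{CM03,AE06}. Bounding a nonlocal energy line by line is also a familiar
device in the theory of pattern formation \cite{GR19}. To our knowledge, the
functional for general textures, its sum rules, and the global statements
which follow from them are new.

\section{Landau-Ginzburg-Wilson theory for arbitrary textures}
\label{sec:LGW}

\subsection{Model}

We consider $N_f$ identical species of spin-1/2 fermions in $d=2$ or $3$, and
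set $\hbar=k_B=1$. As in Ref.~\cite{VBNK97} we write $H=H_0+H_{\rm ex}$. Each
species contributes
\begin{equation}
\int d^dx\,\bigl[\psi^\dagger(\epsilon(-i\nabla)-\mu)\psi
   +U n_\uparrow n_\downarrow\bigr]
\end{equation}
to $H_0$. We assume $\epsilon({\bf k})=\epsilon(-{\bf k})$ and a single smooth
Fermi surface with positive Gaussian curvature $\mathcal K$. The dimensionless
coupling is $\lambda=N_FU$, where $N_F$ is the density of states per spin. The
exchange interaction acts on the total spin density
${\bf s}=\sum\psi^\dagger\sig\psi$,
\begin{equation}
H_{\rm ex}=-\frac1{N_f}\int d^dx\,d^dy\;\Gamma(\x-\y)\,
  {\bf s}(\x)\cdot{\bf s}(\y),
\end{equation}
with $\Gamma^{-1}(\q)=(1+\xi^2q^2+O(q^4))/\Gamma_0$. A Hubbard-Stratonovich
transformation introduces the exchange field $\h$. The limit $N_f\to\infty$
suppresses its fluctuations. The free energy per species and volume is then the
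minimum over static fields of
\begin{equation}
\Phi[\h]=\tfrac14\,\overline{\h\cdot\Gamma^{-1}\h}+F[\h]-F[0].
\end{equation}
The bar denotes the spatial average, and $F[\h]$ is the grand potential
density of one species with the Zeeman term $-\psi^\dagger\h\cdot\sig\psi$.

By a {\em texture} we mean any smooth periodic field $\h(\x)$, with any period
lattice. This includes helices, collinear waves, multiple-$q$ states, and
lattices of domains or skyrmions. As in every Landau theory we assume that the
leading instability occurs at $|\h|,\,v_Fq,\,T\ll\epsilon_F$.

\subsection{Summation of the singular vertices}

We expand $F$ in $U$ but not in $\h$. The free term and the iterated
Hartree-Fock terms contain only static response functions of free fermions.
These are analytic at small fields and wave numbers, and they contribute only
local terms. One second-order diagram remains. Let $G$ be the $2\times2$ Green
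function of free fermions in the field $\h(\x)$. Contracting the pair
$\psi_\downarrow\psi_\uparrow$ at one vertex with
$\psi^\dagger_\uparrow\psi^\dagger_\downarrow$ at the other gives a determinant
in spin space. Hence
\begin{equation}
F_2=-\frac{U^2}{2}\int d^dr\int_0^{1/T}\!d\tau\;
 \overline{\det G(\x,\y;\tau)\,\det G(\y,\x;-\tau)},\qquad {\bf r}=\x-\y .
\label{eq:F2}
\end{equation}

Distances $r\lesssim1/k_F$ again give local terms. For $k_Fr\gg1$, let
${\bf k}$ be the point of the Fermi surface whose velocity $\vv$ is parallel to
${\bf r}$, and define the time of flight $s$ by ${\bf r}=\vv s$. At $\h=0$,
stationary phase integration over the Fermi surface gives two waves with
momenta $\pm{\bf k}$. In a slowly varying field their envelopes are governed by
$\partial_\tau\mp i\vv\cdot\nabla-\h\cdot\sig$. The field is removed from this
operator by the SU(2) matrices
\begin{equation}
\frac{dW_\pm}{ds}=\pm i\,\h(\y+\vv s)\cdot\sig\;W_\pm,\qquad W_\pm(0)=1 .
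\label{eq:W}
\end{equation}
Therefore
\begin{align}
G(\x,\y;\tau)&=A\,\bigl[e^{i\alpha}g\,W_++e^{-i\alpha}g^*W_-\bigr],
\label{eq:G}\\
G(\y,\x;-\tau)&=-A\,\bigl[e^{i\alpha}g^*W_-^\dagger
   +e^{-i\alpha}g\,W_+^\dagger\bigr],
\end{align}
where
\begin{equation}
A^2=\frac{1}{(2\pi r)^{d-1}\mathcal K},\quad
\alpha={\bf k}\cdot{\bf r}-\frac{(d-1)\pi}4,\quad
g=\frac{-T}{2|\vv|\sin\pi T(\tau-is)} .
\end{equation}

For SU(2) matrices $\det(z_1W_++z_2W_-)=z_1^2+z_2^2+z_1z_2\,\tr W_-^\dagger W_+$.
The field thus enters only through the angle $\vartheta$ defined by
\begin{equation}
\cos\vartheta=\tfrac12\,\tr W_-^\dagger W_+ .
\label{eq:theta}
\end{equation}
Terms in (\ref{eq:F2}) which oscillate with $\alpha$ contribute only near the
lower limit $r\sim1/k_F$, so they are local as well. The non-oscillating part
of the product of determinants is
$A^4\,[\,g^4+g^{*4}+4|g|^4\cos^2\vartheta\,]$. Its field dependent part is
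$-4A^4|g|^4\sin^2\vartheta$.

The time integral is elementary. Using
$|\sin\pi T(\tau-is)|^2=\sin^2\pi T\tau+\sinh^2\pi Ts$, we obtain
\begin{equation}
\int_0^{1/T}\!d\tau\,|g|^4=\frac{k_T(s)}{32\pi^3|\vv|^4},\qquad
k_T(s)=(2\pi T)^3\,\frac{\cosh2\pi Ts}{\sinh^32\pi Ts},
\end{equation}
with $k_0(s)=s^{-3}$. The solid angle element of ${\bf r}$ is $\mathcal K\,dS$,
where $dS$ is the Fermi surface element. The nonlocal part of $F_2$ becomes
\begin{equation}
B\int_{s_0}^\infty ds\,s^{1-d}\,k_T(s)\,S(s),\qquad
S(s)=\bigl\langle\,\overline{\sin^2\vartheta}\,\bigr\rangle ,
\label{eq:nonloc}
\end{equation}
where $s_0\sim1/\epsilon_F$ and
\begin{equation}
B=\frac{U^2}{16\pi^3(2\pi)^{2d-2}}\oint\frac{dS}{\mathcal K|\vv|^{d+2}} .
\end{equation}
Angular brackets denote the normalized Fermi surface average with the weight
$dS/\mathcal K|\vv|^{d+2}$.

Eq.~(\ref{eq:nonloc}) explains the divergent vertices. The term of order $n$ in
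$\h$ grows like $s^n$ up to $s\sim1/v_Fq$. At $T=0$ it gives a vertex which
scales as $q^{d+1-n}$, in agreement with Ref.~\cite{VBNK97}. The sum is finite
because $\sin^2\vartheta\le1$.

\subsection{The functional and its range of validity}

We will see in Sec.~\ref{sec:rules} that
$S(s)=4M_0s^2-\frac{16}3M_2s^4+O(s^6)$, where
\begin{equation}
M_0=\overline{\h^2},\qquad M_2=\overline{\h^4}+D,\qquad
D=\tfrac1{16}\bigl\langle\,\overline{|\vv\cdot\nabla\h|^2}\,\bigr\rangle .
\label{eq:M}
\end{equation}
These quantities are local. We can therefore absorb the cutoff dependence of
(\ref{eq:nonloc}) into the Landau coefficients, and arrive at
\begin{align}
\Phi[\h]={}&\overline{t\,\h^2+c_{ij}\,\partial_i\h\cdot\partial_j\h+u\,\h^4}
\nonumber\\
&+w\int_0^\infty\!ds\,\Bigl\{K(s)\bigl[S(s)-4M_0s^2\bigr]
 +\delta_{d,3}\,\frac{\Theta(s_0-s)}{s}\,M_2\Bigr\}.
\label{eq:Phi}
\end{align}
Here $K(s)=C_d\,s^{1-d}k_T(s)$ and $w=B/C_d>0$, with $C_2=3/8\pi$ and
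$C_3=3/16$. For an isotropic band, $w=\lambda^2/3\pi v_F^2$ in $d=2$ and
$w=\lambda^2/3\pi^2v_F^3$ in $d=3$. The control parameter $t$ includes a
temperature dependent shift. In $d=2$ we assume, for stability, that $u>0$ and
that $c_{ij}$ is positive definite.

In $d=2$ the functional is controlled for $\lambda\to0$ at fixed $u$ and
$c_{ij}$. The transitions found below occur at
$|\h|,\,v_Fq,\,T\sim w/u\sim\lambda^2\epsilon_F$. Corrections to (\ref{eq:G})
are then of relative order $\lambda^2$, up to logarithms, and higher local
terms are smaller still. Higher orders in $U$, including the Cooper logarithms
\cite{MC09}, are of relative order $\lambda\ln(1/\lambda)$.

In $d=3$ the relevant scales are generically exponentially small in
$1/\lambda^2$, and the Cooper logarithms are not negligible there. Our
three-dimensional results are thus statements about the second-order theory.

\section{General properties of the functional}
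\label{sec:prop}

\subsection{Spectral representation and sum rules}
\label{sec:rules}

The matrices $W_\pm$ cannot be computed for a general texture. Nevertheless,
$S(s)$ has a simple structure. Let $R_\pm(s)$ be the SO(3) rotations which
correspond to $W_\pm(s)$, and let a dot denote $d/ds$. Then
$\dot R_\pm=\pm\mathsf AR_\pm$, where $\mathsf A{\bf e}=-2\h\times{\bf e}$. The
relative rotation $O=R_-^TR_+$ obeys
\begin{equation}
\dot O=2R_-^T\mathsf AR_+,\qquad
\ddot O=R_-^T(2\dot{\mathsf A}+4\mathsf A^2)R_+ .
\end{equation}
In the norm $\|X\|^2=\tr X^TX$ we have $\|\mathsf A\|^2=8\h^2$ and
$\|\mathsf A^2\|^2=32\h^4$. The antisymmetric matrix $\dot{\mathsf A}$ is
orthogonal to the symmetric matrix $\mathsf A^2$. It follows that
\begin{equation}
\|\dot O\|^2=32\,\h^2,\qquad \|\ddot O\|^2=512\,\h^4+32\,\dot\h^2 .
\label{eq:norms}
\end{equation}

The rotations accumulated between $s_1$ and $s_2$ are
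$R_\pm(s_2)R_\pm(s_1)^T$. By cyclicity of the trace,
$\tr O(s_1)^TO(s_2)=3-4\sin^2\vartheta$, where $\vartheta$ is the angle
(\ref{eq:theta}) of this segment. The left side is a Gram kernel. Averaging
over $\y$ and $\vv$ therefore shows that $3-4S(s_2-s_1)$ is an even, positive
definite function. By Bochner's theorem it equals
$\int\cos[4p(s_2-s_1)]\,d\omega(p)$ with a positive measure $\omega$ on
$p\ge0$. Setting $d\nu=p^2d\omega/2$, we get
\begin{equation}
S(s)=\int d\nu(p)\,\frac{\sin^22ps}{p^2},\qquad d\nu\ge0 .
\label{eq:spec}
\end{equation}
Differentiating the Gram kernel at $s_1=s_2$ shows that $\int(4p)^2d\omega$ and
$\int(4p)^4d\omega$ are the averages of the two norms (\ref{eq:norms}). This
gives the sum rules
\begin{equation}
\int d\nu=M_0,\qquad \int p^2\,d\nu=M_2 ,
\label{eq:rules}
\end{equation}
and with them the expansion of $S$ used above.

A uniform field has $\vartheta=2|\h|s$, so that $\nu$ is concentrated at
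$p=|\h|$. In the nonlocal term, any texture thus acts like a positive mixture of
uniform fields. Inserting (\ref{eq:spec}) and (\ref{eq:rules}) into
(\ref{eq:Phi}) yields
\begin{equation}
\Phi=\int d\nu(p)\,V(p^2)
 +\overline{c_{ij}\,\partial_i\h\cdot\partial_j\h}-uD,
\label{eq:Phinu}
\end{equation}
where $V(x)=t+ux-w\varphi(x)$ and
\begin{equation}
\varphi(x)=\int_0^\infty\!ds\,\Bigl\{K(s)\Bigl[4s^2-\frac{\sin^22\sqrt x\,s}{x}\Bigr]
 -\delta_{d,3}\,\frac{\Theta(s_0-s)}{s}\,x\Bigr\}.
\label{eq:phi}
\end{equation}
A uniform state with $\h^2=x$ has the free energy $f(x)=xV(x)$.

The function $V$ is strictly convex. Indeed,
$k_T(s)=4(2\pi T)^3\sum_{j\ge1}j^2e^{-4\pi jTs}$, and negative powers of $s$
are Laplace transforms of positive functions. Hence
$K(s)=\int e^{-zs}d\rho(z)$ with $d\rho\ge0$, for all $T\ge0$. Each exponential
contributes $128x/z^3(z^2+16x)$ to (\ref{eq:phi}), so that
\begin{equation}
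\varphi''(x)=-\int\frac{4096\,d\rho(z)}{z\,(z^2+16x)^3}<0 .
\end{equation}

We will need the following values. At $T=0$,
\begin{equation}
\varphi(x)=\sqrt x\quad(d=2),\qquad
\varphi(x)=x\ln(\Lambda/\sqrt x)\quad(d=3),
\end{equation}
with $\Lambda\sim1/s_0$. At $T>0$ the effective quartic coefficient
$u_T=V'(0)$ is finite,
\begin{equation}
u_T=u-\frac{w}{4T}\quad(d=2),\qquad
u_T=u-w\ln\frac{\Lambda_1}{T}\quad(d=3),
\label{eq:uT}
\end{equation}
with $\Lambda_1\sim1/s_0$. The two-dimensional values follow from
$\int_0^\infty(z^2-\sin^2z)z^{-4}dz=\pi/3$ and
$\int_0^\infty z^3\cosh z\,\sinh^{-3}\!z\,dz=\pi^2/4$. The three-dimensional
ones follow by rescaling $s$.

\subsection{How large are the nonlinear terms?}

The second tool is a comparison of $\Phi$ with its Gaussian part. Write
$W_-^\dagger W_+=\cos\vartheta+i\,{\bf b}\cdot\sig$, so that
${\bf b}^2=\sin^2\vartheta$. Along the trajectory define
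${\bf H}(s)=2\int_0^s\h\,ds'$ and $\ell(s)=2\int_0^s|\h|\,ds'$.

For a unit vector ${\bf e}$, consider the SU(2) matrix
$W_+(-i{\bf e}\cdot\sig)W_-^\dagger=n_0-i{\bf n}\cdot\sig$. Its trace gives
$n_0={\bf e}\cdot{\bf b}$. Eq.~(\ref{eq:W}) implies
\begin{equation}
\dot n_0=\dot{\bf H}\cdot{\bf n},\qquad \dot{\bf n}=-n_0\dot{\bf H},\qquad
n_0(0)=0,\quad {\bf n}(0)={\bf e}.
\end{equation}
Eliminating ${\bf n}$, we find
\begin{equation}
n_0(s)={\bf e}\cdot{\bf H}(s)-\int_0^sds'\,n_0(s')\,
 \dot{\bf H}(s')\cdot[{\bf H}(s)-{\bf H}(s')].
\end{equation}
Since $|{\bf n}|\le1$, we have $|n_0(s')|\le\ell(s')$. The integral is therefore
at most $\int_0^\ell\ell'(\ell-\ell')\,d\ell'=\ell^3/6$ in modulus. As
${\bf e}$ is arbitrary, $|{\bf b}-{\bf H}|\le\ell^3/6$. Together with
$|{\bf H}|\le\ell$ this gives
\begin{equation}
{\bf H}^2-\sin^2\vartheta\le\min(\ell^2,\ \ell^4/3).
\label{eq:born}
\end{equation}

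The Gaussian part of $\Phi$ is obtained by replacing $\sin^2\vartheta$ with
${\bf H}^2$ and dropping the terms $\overline{\h^4}$. A Fourier mode $\h_\q$
contributes $|\h_\q|^2\sin^2(2ps)/p^2$ to $\overline{{\bf H}^2}$, with
$p=|\vv\cdot\q|/4$. Thus
\begin{equation}
\Phi^{(2)}=\sum_\q|\h_\q|^2\,[\,t-\gamma(\q)\,],\qquad
\gamma(\q)=w\Bigl\langle\varphi\Bigl(\frac{(\vv\cdot\q)^2}{16}\Bigr)\Bigr\rangle
 -c_{ij}q_iq_j .
\label{eq:gauss}
\end{equation}
The paramagnet becomes linearly unstable at $t_*=\max_\q\gamma(\q)$.

H\"older's inequality gives
$\overline{\ell^4}/3\le\frac{16}3s^4\,\overline{\h^4}$. The right side has
precisely the $s$ dependence which defines $\varphi'(0)$ in (\ref{eq:phi}).
Inserting (\ref{eq:born}) into (\ref{eq:Phi}), we conclude that for $T>0$ and
every texture
\begin{equation}
\Phi[\h]\ge\Phi^{(2)}[\h]+u_T\,\overline{\h^4}.
\label{eq:lower}
\end{equation}

\subsection{Helices}

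For the helix $\h=a(\cos\q\cdot\x,\sin\q\cdot\x,0)$, Eq.~(\ref{eq:W}) can be
solved in the rotating frame. Define
\begin{equation}
Q=\vv\cdot\q/2,\qquad \Omega=\sqrt{a^2+Q^2},\qquad \eta=a^2/\Omega^2 .
\end{equation}
Up to a constant rotation,
$W_\pm=e^{-iQs\sigma_z}e^{is(Q\sigma_z\pm a\sigma_x)}$. Hence
$\cos\vartheta=1-2\eta\sin^2\Omega s$, and
\begin{equation}
\sin^2\vartheta=4\eta(1-\eta)\sin^2\Omega s+\eta^2\sin^22\Omega s .
\end{equation}
Each trajectory contributes the weights $a^2(1-\eta)$ at $p=\Omega/2$ and
$a^2\eta$ at $p=\Omega$ to $\nu$, which satisfies both sum rules. The free
energy of the helix is
\begin{equation}
\frac{\Phi}{a^2}=t+c_{ij}q_iq_j+ua^2
 -w\bigl\langle(1-\eta)\,\varphi(\Omega^2/4)+\eta\,\varphi(\Omega^2)\bigr\rangle .
\label{eq:helix}
\end{equation}
In $d=2$ at $T=0$ the last term is $-\frac w2\langle\Omega+a^2/\Omega\rangle$.

The limits of (\ref{eq:helix}) check the normalization. For an isotropic band
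in $d=2$, the limit $q=0$ gives $-\lambda^2|\h|^3/3\pi v_F^2$ at $T=0$ and the
quartic term $-w\h^4/4T$ at $T>0$. Both agree with Eq.~(10) of
Ref.~\cite{MC09}. The limit $a\to0$ at $T=0$ gives the susceptibility
correction $\delta\chi/\chi_0=(4/3\pi)(mU/4\pi)^2q/k_F$ of
Ref.~\cite{CM03}.\footnote{Eq.~(1d) of Ref.~\cite{MC09} quotes this expression
with $mU/2\pi$ in place of $mU/4\pi$.} In $d=3$ it gives the $q^2\ln(1/q)$
singularity of Ref.~\cite{BKV97}, with the same sign.

Eq.~(\ref{eq:helix}) has two further consequences. First, one might try to
obtain the helix energy from the uniform one by replacing $a$ with the band
splitting $\Omega$, in the spirit of Refs.~\cite{KKG12,PKG13}. The singular
term would then be
$-w\langle\Omega^2\varphi(\Omega^2)-Q^2\varphi(Q^2)\rangle$. At small $a$ and
$T=0$ this overestimates the singular $q$ dependence by a factor 3 in $d=2$,
and by a factor 8 in $d=3$.

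Second, scaling predicts a singular magnon dispersion $\propto m^{d-2}q^2$,
where $m$ is the magnetization, with a logarithm in $d=3$
\cite{BKMV98,Vojta00}. In $d=3$ the $q^2$ term of (\ref{eq:helix}) indeed has
the coefficient
$c_{ij}-\frac w{16}\langle v_iv_j\rangle\ln(2\Lambda/e^2a)$. In $d=2$, however,
$\Omega+a^2/\Omega=2a+(\Omega-a)^2/\Omega$ has no $q^2$ term. The singular part
of the stiffness thus vanishes at order $U^2$.

\section{Phase transition scenarios}
\label{sec:scen}

Let us first recall the uniform theory \cite{BKV99}. Since $V$ is convex,
minimizing $f(x)=xV(x)$ gives a continuous transition at $t=0$ if $u_T\ge0$. If
$u_T<0$ it gives a first-order transition at $t_1=\max_x[w\varphi(x)-ux]>0$. The
tricritical temperature $T_{\rm tc}$ is the zero of (\ref{eq:uT}).

For a general Fermi surface, define $\Delta$ as the largest number such that
\begin{equation}
c_{ij}q_iq_j\ge\frac{u+\Delta}{16}\,\bigl\langle(\vv\cdot\q)^2\bigr\rangle
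\qquad\mbox{for all }\q .
\label{eq:Delta}
\end{equation}
In the isotropic case this is (\ref{eq:Diso}). In $d=3$ a change of $s_0$ adds
a multiple of $M_2$ to the local terms, which leaves $\Delta$ unchanged. From
(\ref{eq:Phinu}), (\ref{eq:rules}), and Jensen's inequality we now obtain, for
every texture $\h\ne0$,
\begin{equation}
\Phi[\h]\ge M_0\,V(\bar x)+\Delta\,D,\qquad \bar x=M_2/M_0 .
\label{eq:master}
\end{equation}
Note that $\bar x\ge M_0$, because $M_2\ge\overline{\h^4}\ge M_0^2$.

\subsection{Uniform order}

{\em If $\Delta\ge0$, then at every $t$ and every $T\ge0$ no texture has a
lower free energy than the best uniform state. If $\Delta>0$, all non-uniform
textures have a strictly higher free energy.}

To see this we distinguish two cases. If $V(\bar x)\ge0$, then
$M_0V(\bar x)\ge0=f(0)$. If $V(\bar x)<0$, then $M_0\le\bar x$ implies
$M_0V(\bar x)\ge\bar xV(\bar x)=f(\bar x)$. In both cases (\ref{eq:master})
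gives
\begin{equation}
\Phi[\h]\ge\min_xf(x)+\Delta\,D ,
\end{equation}
and $D>0$ unless $\h$ is constant. This proves the statement.

For $\Delta\ge0$ the tricritical phase diagram of Ref.~\cite{BKV99} is
therefore the global one. The quantum phase transition is of first order and
leads to a uniform ferromagnet. This is so even though the susceptibility of the
paramagnet has its maximum at nonzero $\q$ at $T=0$.

\subsection{Modulated order}

We now turn to $\Delta<0$. Define the Lifshitz temperature
$T_L>T_{\rm tc}$ by $u_T=-\Delta$. From (\ref{eq:uT}),
\begin{equation}
T_L=\frac{w}{4(u+\Delta)}\quad(d=2),\qquad
T_L=T_{\rm tc}\,e^{-\Delta/w}\quad(d=3).
\end{equation}

{\em For $T\ge T_L$ a uniform state is optimal at every $t$. For
$T_{\rm tc}<T<T_L$ the paramagnet is optimal down to $t_*>0$. There it undergoes
a continuous transition to a modulated phase, which extends at least down to
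$t=0$.}

For the first part we bound $V(\bar x)$ in (\ref{eq:master}) by its tangent at
$M_0$. This gives
\begin{equation}
\Phi[\h]\ge f(M_0)+V'(M_0)\bigl(\overline{\h^4}-M_0^2\bigr)
 +\bigl[V'(M_0)+\Delta\bigr]D .
\label{eq:tangent}
\end{equation}
A texture can thus beat the uniform state with the same $M_0$ only if
$V'(M_0)<-\Delta$. For $T\ge T_L$ this is impossible, since $V'\ge u_T$. At
lower temperatures the same condition confines modulated order to small
amplitudes.

For the second part, take $\q$ small and along a direction which saturates
(\ref{eq:Delta}). Then
\begin{equation}
\gamma(\q)=-\frac{u_T+\Delta}{16}\,\bigl\langle(\vv\cdot\q)^2\bigr\rangle+O(q^4),
\end{equation}
which is positive for $T<T_L$. Hence $t_*>0$, and the maximum of $\gamma$ is
attained at some $\q_*\ne0$. For $0\le t<t_*$ a helix with wave vector $\q_*$
and small amplitude has $\Phi<0$. All uniform states have $f\ge0$ in this range,
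because $u_T>0$. So the ordered phase is modulated.

Moreover, (\ref{eq:lower}) implies
\begin{equation}
\Phi[\h]\ge(t-t_*)M_0+u_TM_0^2+\sum_\q|\h_\q|^2\,[\,t_*-\gamma(\q)\,].
\label{eq:cont}
\end{equation}
No texture has $\Phi<0$ for $t\ge t_*$. For $t<t_*$, every texture with
$\Phi<0$ has $M_0<(t_*-t)/u_T$, and its Fourier weight concentrates on the
maxima of $\gamma$ as $t\to t_*$. The transition is therefore continuous and
occurs at nonzero wave vector, which completes the proof.

Combining the two subsections, {\em a modulated phase exists somewhere in the
$(t,T)$ plane if and only if $\Delta<0$.}

Close to the Lifshitz point we can also identify an optimal state to leading
order. Eq.~(\ref{eq:cont}) gives $\Phi\ge-(t_*-t)^2/4u_T$. For the helix with
wave vector $\q_*$, (\ref{eq:helix}) gives
$\Phi=(t-t_*)a^2+\tilde u\,a^4+O(a^6)$ with
\begin{equation}
\tilde u=u-w\Bigl\langle\frac{\varphi'(Q^2/4)}4
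 +\frac{\varphi(Q^2)-\varphi(Q^2/4)}{Q^2}\Bigr\rangle .
\end{equation}
At $T=T_L$ strict concavity of $\varphi$ makes $\gamma(\q)<0$ for all
$\q\ne0$. Thus $\q_*\to0$ and $\tilde u-u_T\to0$ as $T\to T_L$, and the helix
saturates the lower bound asymptotically.

\subsection{The quantum phase transition}

At $T=0$ let $t_c$ be the supremum of all $t$ for which some texture has
$\Phi<0$. Clearly $t_c\ge\max(t_1,t_*)$. If $t_c>t_1$, the first ordered state
is modulated.

{\em In $d=2$ one always has $t_c>t_*$. Order sets in at a nonzero amplitude,
while the susceptibility is still finite at every wave vector.}

To show this we use (\ref{eq:helix}) at $\q=\q_*$ and the inequality
$\Omega\ge|Q|$,
\begin{equation}
\frac{\Phi}{a^2}\le t-t_*
 +a^2\Bigl(u-\frac w2\Bigl\langle\frac1\Omega\Bigr\rangle\Bigr).
\end{equation}
There are points on the Fermi surface where $\vv$ is perpendicular to $\q_*$.
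Hence $\langle1/\Omega\rangle$ diverges like $\ln(1/a)$, and the last term is
negative for small $a$. This proves $t_c>t_*$. Physically, electrons which move
along the wave fronts see a uniform field, and they produce the same kind of
singularity as in the ferromagnet.

On the other hand, suppose $|\h(\x)|\le h_m$ everywhere. Then
$\ell\le2h_ms$ and $\overline{\ell^2}\le4M_0s^2$. The average of
(\ref{eq:born}) is thus at most $4M_0s^2\min(1,4h_m^2s^2/3)$. Integrating this
against $K(s)=3/8\pi s^4$ gives
\begin{equation}
\Phi[\h]\ge\Bigl(t-t_*-\frac{2\sqrt3}{\pi}\,w\,h_m\Bigr)M_0 .
\end{equation}
Any texture with $\Phi<0$ close to $t_c$ therefore has a maximal amplitude
bounded away from zero, as claimed. The second scenario of Ref.~\cite{Vojta00},
a continuous instability towards modulated order, does not occur at $T=0$ in two
dimensions.

For an isotropic band the thresholds are explicit. In $d=2$ let
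$\kappa=1+\Delta/u=32c/uv_F^2$. We have $t_1=w^2/4u$ and
$\gamma(q)=wv_Fq/2\pi-cq^2$, so that $t_*=8t_1/\pi^2\kappa$. For $\kappa<1$ we
can use $D\le M_2$ in (\ref{eq:master}) to get
$\Phi\ge M_0(t+\kappa u\bar x-w\sqrt{\bar x})$. Consequently,
\begin{equation}
\max\Bigl(1,\frac8{\pi^2\kappa}\Bigr)\le\frac{t_c}{t_1}
 \le\max\Bigl(1,\frac1\kappa\Bigr).
\end{equation}
The ground state is uniform for $\kappa\ge1$. The first ordered ground state is
modulated for $\kappa\le8/\pi^2\approx0.81$.

In $d=3$ let $h_0=\Lambda e^{-u/w}$ and $P=v_Fq/4$. Using
$\int_0^1z^2\ln z\,dz=-1/9$, we find $t_1=wh_0^2/2e$ and
$\gamma=-\frac13P^2[w\ln(P/h_0)-w/3+\Delta]$. Maximizing over $P$ gives
\begin{equation}
t_*/t_1=\tfrac13\exp(2/3-2\Delta/w).
\end{equation}
The first ordered ground state is thus modulated for
$\Delta<(\frac13-\frac12\ln3)w\approx-0.216\,w$, and uniform for $\Delta\ge0$.

\subsection{Influence of the band structure}

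To leading order in $U$ the local coefficients are those of Stoner theory. For
an isotropic band close to the instability, where $1/4\Gamma_0=N_F$, we expand
the free grand potential in $\h$ and the Lindhard function in $q$. This gives
\begin{equation}
u=-\frac{N_F''}{12},\qquad c=N_F\xi^2+\frac{(N_Fv_F^2)''}{12\,d},
\end{equation}
where primes now denote derivatives with respect to $\mu$.

For a parabolic band in $d=3$ we obtain $u=N_F/12k_F^2v_F^2$ and
$c\ge uv_F^2$. This exceeds the threshold $uv_F^2/48$ by a factor of at least
48. The second-order functional then has no spiral phase for small $U$. This
does not settle the model of Ref.~\cite{CGS09}, in which $U$ itself drives the
instability and is not small.

For $\epsilon\propto k^\beta$ with $1<\beta<2$ in $d=2$, the product
$N_Fv_F^2$ is linear in $\mu$, and
\begin{equation}
\kappa=\frac{192\,(k_F\xi)^2}{(\beta-1)(2-\beta)} .
\end{equation}
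Both scenarios can therefore be realized within the controlled limit by varying
the exchange range $\xi$. Modulated order, however, requires an unusually small
gradient term.

\section{Summary and outlook}
\label{sec:sum}

We have summed the divergent vertices of the LGW theory of clean itinerant
ferromagnets at second order in the interaction. The resulting functional
(\ref{eq:Phi}) is finite for every texture. Its nonlocal part is a positive
mixture of the contributions of uniform fields, and two moments of the mixture
are fixed by local quantities. This made it possible to go beyond trial states
and to compare all textures at once. The sign of the single number $\Delta$
decides whether the phase diagram is the tricritical one or contains a Lifshitz
point and a modulated phase. In two dimensions the quantum phase transition is
not a soft-mode instability in either case.

Several questions remain. The criterion is sharp for the phase diagram as a
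whole, but for the first ordered state at $T=0$ it leaves an undecided window.
This window is $8/\pi^2<\kappa<1$ in $d=2$ and $-0.216\,w\lesssim\Delta<0$ in
$d=3$. We have also not determined the structure of the modulated phase away
from the Lifshitz point.

More importantly, we have worked at second order in $U$ and at
$N_f\to\infty$. Higher orders contain processes other than backscattering
\cite{MC09}, which are not confined to a single line. Paramagnon fluctuations
at finite $N_f$ modify the singularities close to the instability
\cite{CPR04,EBC08}. Whether a positive spectral representation survives these
effects is an interesting open problem.

\end{document}
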